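\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=20mm]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\queue}{\mathcal{Q}}
\newcommand{\cand}{\mathcal{C}}
\newcommand{\reduced}{\mathcal{R}}
\DeclareMathOperator{\load}{load}

\title{Eliminating Dominated Rows and Columns in Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A row or column of a bimatrix game is dominated if another one pays its player at least as much against every choice of the opponent.
For $n$-by-$n$ matrices, an algorithm of Knuth, Papadimitriou and Tsitsiklis from 1988 deletes dominated rows and columns until none is left in $\Oh(n^3)$ time.
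We give a deterministic algorithm that needs $\Oh(n^{2.686})$ time for real matrices and $\Oh(n^{2.528})$ time for binary ones.
It also recognizes cop-win graphs and perfect elimination bipartite graphs in $\Oh(n^{2.528})$ time, where the previous bound was $\Oh(n^3/\log n)$.
\end{abstract}

\section{Introduction}

We study pairs $A,B$ of real matrices of the same shape, with at most $n$ rows and at most $n$ columns, viewed as the payoffs of a row player and a column player.
A row $i$ is \emph{dominated} by a row $j \neq i$ if $A_{i,c} \leq A_{j,c}$ holds for every column $c$.
A column $i$ is dominated by a column $j \neq i$ if $B_{r,i} \leq B_{r,j}$ holds for every row $r$.
The domination is \emph{weak} if at least one of these inequalities is strict, and it is \emph{strict} if all of them are.
We call the deletion of a dominated row or column from both matrices a \emph{D-reduction}.
Since a deletion discards inequalities, it can make further D-reductions possible.
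A sequence of D-reductions is \emph{maximal} if the matrices it leaves admit no further one.
This leads to our central problem.

\begin{problem}
\label{prob_main}
Given $A$ and $B$, compute a maximal sequence of D-reductions.
\end{problem}

In game theory this procedure is known as \emph{iterated elimination of dominated strategies}.
Knuth, Papadimitriou and Tsitsiklis~\cite{KPT88} carried it out in $\Oh(n^3)$ time and showed that it is P-complete.
Binary instances occur in other areas as well.
If $A = B$ is the vertex-facet incidence matrix of a simplicial complex, one obtains the core of the complex under strong collapses~\cite{BM12,BPP18}.
If $B$ is the constraint matrix of a set covering problem and $A$ is its entrywise complement, one obtains the classical preprocessing by row and column domination~\cite{Weihe98}.

Two well-known graph classes are defined by similar reductions.
The \emph{cop-win graphs} are those that can be reduced to one vertex by deleting dominated vertices~\cite{NW83,Quilliot78}.
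The \emph{perfect elimination bipartite graphs} describe the nonzero patterns that permit Gaussian elimination without fill-in~\cite{GG78}.
Goh and Rotem~\cite{GR82} recognized the latter in $\Oh(n^3)$ time, and Spinrad~\cite{Spinrad04} achieved $\Oh(n^3/\log n)$ for both classes.
For cop-win graphs with $k$ edges, the algorithm of Lin, Soulignac and Szwarcfiter~\cite{LSS12} takes $\Oh(n + k^{3/2})$ time in the worst case.
To our knowledge, it has been open for Problem~\ref{prob_main} and for both recognition problems whether $\Oh(n^{3-\varepsilon})$ time suffices for some $\varepsilon > 0$.

The difficulty comes from the iteration.
Denote by $\omega(\beta)$ the exponent of multiplying an $n$-by-$n^\beta$ with an $n^\beta$-by-$n$ integer matrix, let $\omega = \omega(1)$, and let $\mu$ be the solution of $\omega(\mu) = 1 + 2\mu$.
It is known that $\omega < 2.3716$ and $\mu < 0.5277$~\cite{VXXZ24}.
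The rows that are dominated \emph{in the input} can be found by one matrix product in the binary case.
In the real case, Matou\v{s}ek~\cite{Matousek91} finds them in $n^{(3+\omega)/2+o(1)}$ time, which rectangular products improve slightly~\cite{Yuster09}.
However, a linear number of such rounds may be necessary, each depending on the outcome of the previous one.

D-reductions generalize the copy reductions in Walter's algorithm for series-parallel matrices~\cite{Walter21}, which exhaustively deletes copies, unit vectors and zero vectors in expected linear time.
It keeps the candidates for a reduction in a queue and gives each of them a fingerprint that is \emph{linear} in its entries, so that a deletion amounts to a subtraction.
Comparing such fingerprints reveals equality but not domination.
Our fingerprints, which are also linear, are counts attached to pairs of rows.
One deletion can then affect $n^2$ fingerprints, but linearity allows us to subtract many deletions at once by a matrix product.
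The main task is to decide which pairs enter the queue while their fingerprints are out of date.

\paragraph{Contribution.}
First, we solve Problem~\ref{prob_main} in $n^{(3+\omega)/2+o(1)} \subseteq \Oh(n^{2.686})$ time, also for weak and for strict domination.
Thus, the whole iteration fits into Matou\v{s}ek's bound for a single round.\footnote{The bound $\omega \leq 9/4$ announced in a recent preprint~\cite{OpenAI26} lowers our exponent to $2.625$. We do not rely on it.}
Second, for binary matrices we obtain $n^{2+\mu+o(1)} \subseteq \Oh(n^{2.528})$ time.
Third, we recognize cop-win graphs and perfect elimination bipartite graphs within the latter bound, and cop-win graphs also in $\Oh(n + k^{1.434})$ time.
Fourth, all these algorithms are deterministic.
This is due to a load-balancing rule under which a pair enters the queue only $\Oh(\log^2 n)$ times on average, however the deletions are chosen (see Lemma~\ref{lem_assignments}).
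Running times refer to a RAM with words of $\Oh(\log n)$ bits, and real entries are accessed only through unit-cost comparisons.

\paragraph{Outline.}
Section~\ref{sec_binary} develops the data structures and solves the binary case.
The two graph classes are treated in Section~\ref{sec_graphs}.
Section~\ref{sec_real} covers real payoffs as well as weak and strict domination.

\section{Reducing binary matrices}
\label{sec_binary}

We begin with an online problem to which all our results reduce.
Let $X,Y \in \R^{n \times n}$ with $n \geq 2$, and write $[n] = \{1,\dotsc,n\}$.
A \emph{pair} is an element $(i,j)$ of $[n] \times [n]$, and a column $c$ is a \emph{witness} of this pair if $X_{i,c} > Y_{j,c}$.
Columns will be deleted over time, and those not yet deleted are called \emph{live}.
For $X = Y = A$, row $i$ is dominated by row $j \neq i$ on the live columns exactly if $(i,j)$ has no live witness.

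\begin{problem}
\label{prob_monitor}
Given $X$ and $Y$, report all pairs without a witness.
Then process a sequence of column deletions, and after each one report the pairs that have just lost their last live witness.
The next deletion is revealed only after these reports.
\end{problem}

Smaller matrices are padded with zeros, and reports that involve an added row are ignored.

\subsection{Data structures}

For a set $S$ of columns, let $W(S)$ be the $n$-by-$n$ matrix whose entry $(i,j)$ is the number of witnesses of $(i,j)$ in $S$.
This entry is the scalar product of the incidence vector of the witnesses with that of $S$.
It is thus a linear fingerprint as in~\cite{Walter21}, with the set $S$ in place of a random vector.
We fix a \emph{batch size} $b \in [n]$ and let $\tau(b) \geq n^2$ be a bound on the time for computing $W(S)$ when $|S| \leq b$.
The algorithm uses three kinds of data structures.

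First, each column has a list of the pairs that are \emph{assigned} to it, and a queue $\queue$ holds the pairs that await an assignment.
A pair is always assigned to one of its live witnesses and is left alone until that witness is deleted.
The same device is used for supports in arc consistency algorithms~\cite{Bessiere94}.
We write $\load(c)$ for the number of pairs that have been assigned to $c$ so far.
Loads never decrease, they are at most $n^2$, and the load of a live column equals the length of its list.

Second, we use \emph{search trees} to find witnesses in a set $Z$ of columns that starts as $[n]$ and only shrinks.
Partition $[n]$ into $\lceil n/b \rceil$ intervals of at most $b$ columns, and make them the leaves of a balanced binary tree.
For a node $v$, let $I_v$ be the union of the intervals below it.
The node stores a list $P_v \subseteq I_v \setminus Z$ of fewer than $b$ \emph{pending} columns and a matrix $H_v$ such that
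\begin{equation}
\label{eq_invariant}
  H_v = W(I_v \cap Z) + W(P_v).
\end{equation}
To remove a column $c$ from $Z$, we append it to $P_v$ for every $v$ with $c \in I_v$.
Whenever a list $P_v$ reaches length $b$, we \emph{flush} it, that is, we subtract $W(P_v)$ from $H_v$ and empty the list.
Both steps preserve~\eqref{eq_invariant}.
Postponing updates until a matrix product pays off is a known technique~\cite{DI05,Spinrad04}, and so is locating witnesses by means of intervals~\cite{CKL07}.

\begin{lemma}
\label{lem_tree}
Building a search tree and processing all removals takes $\Oh(\frac{n}{b}\,\tau(b) \log n)$ time in total.
At any moment, one can decide in $\Oh(b)$ time whether a given pair has a witness in $Z$, and if so, find one in $\Oh(b \log n)$ time.
\end{lemma}

\begin{proof}
Initially, all lists are empty.
We compute $H_v$ directly at the leaves and as the sum of the children's matrices at all other nodes, which takes $\Oh(\frac{n}{b}\,\tau(b))$ time.
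A removed column enters at most one list per depth, and a flush consumes $b$ list entries.
Hence, there are at most $n/b$ flushes at each of the $\Oh(\log n)$ depths, and each takes $\Oh(\tau(b))$ time.

By~\eqref{eq_invariant}, we obtain the number of witnesses of a pair in $I_v \cap Z$ by reading one entry of $H_v$ and scanning $P_v$.
This takes $\Oh(b)$ time, and at the root it answers the decision question.
If the number is positive, we repeatedly descend to a child for which it is positive, and finally scan the interval of the leaf.
\end{proof}

Third, we need to control which witness is chosen.
For example, if every column is a witness of every pair and we always take the leftmost live one, then deletions from left to right cause $n^3$ assignments.
We will prefer witnesses of small load.
Let $L = \lfloor 2\log_2 n \rfloor + 1$, so that $2^L > n^2$, and define the \emph{thresholds}
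\[
  \Lambda = \{\, q \cdot 2^s : q \in \{1,\dotsc,L\},\ s \in \{0,\dotsc,L\} \,\}.
\]
For each of the $\Oh(\log^2 n)$ values $\lambda \in \Lambda$ we keep a search tree for the set
\[
  Z_\lambda = \{\, c \in [n] : c \text{ is live and } \load(c) < \lambda \,\}.
\]
Each of these sets starts as $[n]$ and only shrinks, as required.
Moreover, $Z_\lambda \subseteq Z_{\lambda'}$ holds for $\lambda \leq \lambda'$, and $Z_{2^L}$ consists of all live columns.

\subsection{Monitoring algorithm}

The following algorithm assigns each pair to a witness whose load is as small as the thresholds can tell.

\bigskip

\begin{algorithm}[H]
\DontPrintSemicolon
\KwIn{Matrices $X,Y \in \R^{n \times n}$ and an online sequence of column deletions}
\KwOut{Every pair, as soon as it has no live witness}
Build the search trees, set all loads to $0$, and put all pairs into $\queue$.\;
\While{\textnormal{true}}{
  \While{$\queue \neq \varnothing$}{
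    Take a pair $\pi$ out of $\queue$.\label{line_extract}\;
    \eIf{$\pi$ has no witness in $Z_{2^L}$}{
      Report $\pi$.\;
    }{
      Find the smallest $\lambda \in \Lambda$ such that $\pi$ has a witness in $Z_\lambda$, and such a witness $c$.\label{line_choose}\;
      Assign $\pi$ to $c$ and increase $\load(c)$ by $1$.\label{line_assign}\;
      \lIf{$\load(c) \in \Lambda$}{remove $c$ from $Z_{\load(c)}$.}
    }
  }
  Receive the next deleted column $c$, or stop if there is none.\label{line_wait}\;
  Remove $c$ from all sets $Z_\lambda$ that contain it, and move the pairs in its list to $\queue$.\;
}
\caption{Monitoring witnesses under column deletions.}
\label{algo_monitor}
\end{algorithm}

\bigskip

The heart of the analysis is a bound on the number of assignments.
If the deletions were fixed in advance, uniformly random witnesses would give $\Oh(\log n)$ expected assignments per pair, by an argument that is standard in dynamic graph algorithms.
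For adaptive deletions, a related assignment problem was treated by randomized resampling in~\cite{BSS22}.
Our proof combines the layering argument of Azar, Naor and Rom~\cite{ANR95} for greedy load balancing with a marking process that sets aside the columns on which too many pairs depend.

\begin{lemma}
\label{lem_assignments}
For every sequence of deletions, line~\ref{line_assign} of Algorithm~\ref{algo_monitor} is executed $\Oh(n^2 \log^2 n)$ times.
\end{lemma}

\begin{proof}
Fix $s \in \{0,\dotsc,L\}$ and let $\theta = 2^s$.
We claim that
\begin{equation}
\label{eq_claim}
  \text{at most $2n^2/\theta$ columns ever have a load greater than $L\theta$.}
\end{equation}

For the purpose of the analysis only, we mark columns.
Marks are permanent.
A column is \emph{free} if it is live and unmarked.
A pair is \emph{confined} to a set $T$ of free columns if it has at least one free witness and all its free witnesses belong to $T$.
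At the start, and directly after each deletion, we apply the following rule for as long as possible:
if at least $\theta|T|/2$ pairs are confined to some nonempty set $T$ of free columns, then mark all columns of $T$.

The pairs confined to $T$ have no free witness once $T$ is marked, and no column ever becomes free again.
Hence, each pair is counted in at most one application of the rule, and at most $2n^2/\theta$ columns are marked altogether.
Furthermore, assignments have no influence on confinement.
Thus, throughout the inner loop,
\begin{equation}
\label{eq_sparse}
  \text{at most $\theta|T|/2$ pairs are confined to any set $T$ of free columns.}
\end{equation}
This includes $T = \varnothing$, to which no pair is confined.

To prove~\eqref{eq_claim}, it suffices to show that directly after any assignment every free column has load at most $L\theta$.
Consider such a moment.
Define the \emph{height} of a currently assigned pair as its position in the list of its column, where the oldest entry has position $1$.
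For $q \in \{0,\dotsc,L\}$, let $a_q$ be the number of pairs that are assigned to a free column and have height greater than $q\theta$.
Let $T_q$ be the set of free columns of load at least $q\theta$.

Let $q \geq 1$, and let $\pi$ be a pair counted by $a_q$, assigned to column $c$.
When $c$ was chosen for $\pi$ in line~\ref{line_choose}, its load was at least $q\theta$, and so the threshold found there satisfied $\lambda > q\theta$.
Since $q\theta \in \Lambda$ and $\lambda$ was minimal, all witnesses of $\pi$ that were live at that time had load at least $q\theta$.
Every witness that is free now was live then, and its load has not decreased.
As $c$ itself is a free witness, $\pi$ is confined to $T_q$.
By~\eqref{eq_sparse} we obtain $a_q \leq \theta|T_q|/2$.

On the other hand, the list of each column in $T_q$ contains $\theta$ pairs with heights $(q-1)\theta+1,\dotsc,q\theta$, all of which are counted by $a_{q-1}$.
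Therefore,
\[
  a_{q-1} \geq \theta|T_q| \geq 2a_q \qquad \text{for } q = 1,\dotsc,L.
\]
It follows that $a_L \leq a_0/2^L \leq n^2/2^L < 1$.
Hence, no free column has load greater than $L\theta$, which proves~\eqref{eq_claim}.

The number of assignments is the sum of the final loads.
Columns of final load at most $L$ contribute at most $nL$.
Every other column has its final load in $(L2^s, L2^{s+1}]$ for some $s \in \{0,\dotsc,L\}$.
By~\eqref{eq_claim}, the sum is at most
\[
  nL + \sum_{s=0}^{L} \frac{2n^2}{2^s} \cdot L2^{s+1} = nL + 4n^2L(L+1). \qedhere
\]
\end{proof}

\begin{theorem}
\label{thm_monitor}
Algorithm~\ref{algo_monitor} solves Problem~\ref{prob_monitor} in total time
\[
  \Oh\Bigl( \bigl( \tfrac{n}{b}\,\tau(b) + n^2 b \bigr) \log^3 n \Bigr).
\]
For binary $X$ and $Y$ and $b = \lceil n^\mu \rceil$, this is $n^{2+\mu+o(1)}$.
\end{theorem}

\begin{proof}
We start with correctness.
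Whenever the condition of the inner loop is tested, each pair is in exactly one of three states:
it is in $\queue$, it is assigned to a live witness, or it has been reported.
A pair is reported only if it has no live witness, and it never regains one.
In line~\ref{line_wait} the queue is empty, and hence the pairs reported up to then are exactly those without a live witness.

For the running time, Lemma~\ref{lem_tree} shows that the $\Oh(\log^2 n)$ search trees are maintained in $\Oh(\frac{n}{b}\,\tau(b)\log^3 n)$ time.
Each execution of line~\ref{line_extract} is followed by a report or an assignment, so by Lemma~\ref{lem_assignments} there are $\Oh(n^2\log^2 n)$ of them.
Since the sets $Z_\lambda$ are nested, the threshold in line~\ref{line_choose} can be found by binary search.
Again by Lemma~\ref{lem_tree}, this search and the search for $c$ take $\Oh(b\log n)$ time.
This proves the general bound.

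For binary matrices we have $W(S)_{i,j} = \sum_{c \in S} X_{i,c}(1 - Y_{j,c})$, and so $W(S)$ is the product of an $n$-by-$|S|$ and an $|S|$-by-$n$ matrix.
For $b = \lceil n^\mu \rceil$ this yields $\tau(b) = n^{\omega(\mu)+o(1)} = n^{1+2\mu+o(1)}$, and both terms of the bound become $n^{2+\mu+o(1)}$.
\end{proof}

If the columns are deleted from left to right, the moment at which a pair is reported reveals its largest witness.
Hence, the binary case of Problem~\ref{prob_monitor} contains the computation of maximum witnesses of a Boolean matrix product.
Theorem~\ref{thm_monitor} matches the exponent $2+\mu$ that Czumaj, Kowaluk and Lingas~\cite{CKL07} obtained for that problem, in which the order of the columns is known in advance.

\subsection{Reduction algorithm}

We return to Problem~\ref{prob_main} and run one copy of Algorithm~\ref{algo_monitor} per player.
A deleted row or column is passed on only to the copy in which it acts as a column.
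The other copy keeps monitoring its pairs, and we discard the corresponding reports.

\bigskip

\begin{algorithm}[H]
\DontPrintSemicolon
\KwIn{Matrices $A$ and $B$ with at most $n$ rows and columns}
\KwOut{Maximal sequence of D-reductions}
Start Algorithm~\ref{algo_monitor} once for $X = Y = A$ and once for $X = Y = B^{\intercal}$.\;
Put all reported pairs into a queue $\cand$, and let $\reduced$ be the empty sequence.\;
\While{$\cand \neq \varnothing$}{
  Take a pair $(e,f)$ out of $\cand$.\;
  \If{$e \neq f$ and neither $e$ nor $f$ occurs in $\reduced$\label{line_test}}{
    Append $e$ to $\reduced$, noting that it is dominated by $f$.\;
    Delete $e$ in the copy in which it is a column, and add the newly reported pairs to $\cand$.\;
  }
}
\Return{$\reduced$}
\caption{Iterated elimination of dominated rows and columns.}
\label{algo_reduce}
\end{algorithm}

\bigskip

\begin{theorem}
\label{thm_binary}
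For binary matrices $A$ and $B$, Algorithm~\ref{algo_reduce} solves Problem~\ref{prob_main} in $n^{2+\mu+o(1)}$ time.
\end{theorem}

\begin{proof}
A pair $(e,f)$ has no live witness from the moment of its report on.
If it passes the test in line~\ref{line_test}, then $e$ is therefore dominated by $f$ in the current matrices, and so $\reduced$ is a sequence of D-reductions.
Suppose that some $e$ is dominated by some $f$ in the final matrices.
By Theorem~\ref{thm_monitor}, the pair $(e,f)$ was reported.
It was then taken out of $\cand$ while $e$ and $f$ were both present, and thus $e$ was deleted, a contradiction.

Each pair is reported at most once.
Hence, the work outside the two copies of Algorithm~\ref{algo_monitor} takes $\Oh(n^2)$ time, and Theorem~\ref{thm_monitor} gives the bound.
\end{proof}

\section{Recognizing graphs with elimination schemes}
\label{sec_graphs}

We now turn to the two graph classes from the introduction.
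In both cases it is known that reductions may be chosen greedily, so it remains to find them quickly.

\subsection{Cop-win graphs}

Let $N[u]$ denote the set consisting of a vertex $u$ and its neighbors.
The vertex $u$ is \emph{dominated} by $v \neq u$ if $N[u] \subseteq N[v]$.
A graph $G$ is cop-win if and only if it can be reduced to a single vertex by successively deleting dominated vertices.
Moreover, if $u$ is dominated, then $G$ is cop-win if and only if $G - u$ is~\cite{AF84,NW83,Quilliot78}.
Hence, any maximal sequence of such deletions decides membership.
For sparse graphs we will split the vertices by degree, as Alon, Yuster and Zwick~\cite{AYZ97} do for finding triangles.

\begin{theorem}
\label{thm_copwin}
For a graph with $n$ vertices and $k$ edges, a maximal sequence of deletions of dominated vertices can be computed in $n^{2+\mu+o(1)}$ time, and also in $\Oh(n) + k^{(4+2\mu)/(3+\mu)+o(1)}$ time.
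In particular, cop-win graphs can be recognized within these bounds.
\end{theorem}

\begin{proof}
Let $X = Y$ be the adjacency matrix with $1$s on the diagonal, and let the live columns be the vertices still present.
The live witnesses of $(u,v)$ are then the vertices of $N[u] \setminus N[v]$ in the current graph.
We run Algorithm~\ref{algo_reduce} with this single copy of Algorithm~\ref{algo_monitor}.
The proof of Theorem~\ref{thm_binary} applies and yields the first bound.

For the second bound we use the same loop, but fill $\cand$ differently.
We may assume $k \geq 2$, and we let $\Delta = \lceil k^{(1+\mu)/(3+\mu)} \rceil$.
A vertex is \emph{light} if its degree in the input is at most $\Delta$, and \emph{heavy} otherwise.
There are at most $2k/\Delta$ heavy vertices, and we run Algorithm~\ref{algo_monitor} as above only for the subgraph that they induce.

Call a triangle light if it contains a light vertex.
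We list these triangles by flagging, for each vertex in turn, its neighbors and scanning the adjacency lists of its light neighbors.
This takes $\Oh(n + k\Delta)$ time and finds $\Oh(k\Delta)$ triangles.
After removing repetitions by sorting, we store each triangle with its three vertices.
For the current graph we maintain the number $t(uv)$ of light triangles containing an edge $uv$, the degree $d(u)$ of a vertex $u$, and the number $d'(u)$ of its light neighbors.
A vertex can only be dominated by a neighbor, and for adjacent $u$ and $v$ there are two cases.

\medskip
\noindent\textbf{Case 1: $u$ or $v$ is light.}
Then $t(uv)$ counts all common neighbors.
Hence, $t(uv) \leq d(u) - 1$, with equality exactly if $N[u] \subseteq N[v]$.

\medskip
\noindent\textbf{Case 2: $u$ and $v$ are heavy.}
Then $t(uv)$ counts the common light neighbors.
Hence, $t(uv) \leq d'(u)$, with equality exactly if every light neighbor of $u$ is adjacent to $v$.
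We have $N[u] \subseteq N[v]$ exactly if equality holds and Algorithm~\ref{algo_monitor} has reported $(u,v)$.

\medskip
Call $(u,v)$ \emph{tight} if the respective equality holds.
In both cases tightness expresses an inclusion, which persists as long as $u$ and $v$ are present.
Each vertex $u$ keeps its pairs $(u,v)$ that are not yet tight in two max-heaps with keys $t(uv)$, one for each case.
When a vertex $w$ is deleted, we remove the pairs containing $w$ and update the counters and keys, using the edges and remaining light triangles at $w$.
Only heaps and counters of neighbors of $w$ change.
From the heaps of these neighbors we then extract maxima for as long as they are tight.
By the two inequalities above, this finds all pairs that have become tight.

A pair is added to $\cand$ as soon as it is tight and, in Case~2, has also been reported.
This is precisely the moment from which $v$ dominates $u$, so correctness follows as before.
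Every edge and every light triangle causes $\Oh(1)$ heap operations.
The total time is therefore $\Oh(n + k\Delta\log k) + (k/\Delta)^{2+\mu+o(1)}$, which is the claimed bound by the choice of $\Delta$.
\end{proof}

\subsection{Perfect elimination bipartite graphs}

We represent a bipartite graph by a binary matrix $A$ whose rows and columns are the two sides.
A position $(r,c)$ is \emph{bisimplicial} if $A_{r,c} = 1$ and if $A_{r,c'} = A_{r',c} = 1$ always implies $A_{r',c'} = 1$.
To \emph{eliminate} it means to delete row $r$ and column $c$.
The graph is \emph{perfect elimination bipartite} if successive eliminations of bisimplicial positions can remove all nonzeros.
Golumbic and Goss~\cite{GG78} proved that eliminating any bisimplicial position preserves this property.
Thus, the graph belongs to the class if and only if an arbitrary maximal sequence of eliminations leaves no nonzero.

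Testing all positions after each elimination would take cubic time, even at constant cost per test.
Instead, we turn the search into a search for copies, which brings us back to the setting of~\cite{Walter21}.
In the current matrix, let $U(r)$ be the set of rows $r'$, including $r$ itself, with $A_{r,c} \leq A_{r',c}$ for all columns $c$.
Let $V(c)$ be the set of rows with a $1$ in column $c$.

\begin{lemma}
\label{lem_bisimplicial}
A position $(r,c)$ is bisimplicial if and only if $U(r) = V(c)$.
\end{lemma}

\begin{proof}
By definition, $(r,c)$ is bisimplicial exactly if $r \in V(c)$ and $V(c) \subseteq U(r)$.
The condition $r \in V(c)$ implies $U(r) \subseteq V(c)$, and the converse holds because of $r \in U(r)$.
\end{proof}

\begin{theorem}
\label{thm_elimination}
For a bipartite graph with $n$ vertices, a maximal sequence of eliminations can be computed in $n^{2+\mu+o(1)}$ time.
In particular, perfect elimination bipartite graphs can be recognized within this bound.
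\end{theorem}

\begin{proof}
We run Algorithm~\ref{algo_monitor} for $X = Y = A$ and maintain the incidence vectors of all sets $U(r)$ and $V(c)$, indexed by the rows of the input.
A row $r'$ that is still present enters $U(r)$ when $(r,r')$ is reported, and it leaves all sets when it is deleted.
Each entry of each vector thus changes at most twice, which gives $\Oh(n^2)$ changes in total.

Equal vectors could now be detected with the random linear hash function of~\cite{Walter21}.
To remain deterministic, we use the naming technique of Karp, Miller and Rosenberg~\cite{KMR72}.
Pad the vectors with zeros to a common length that is a power of two, and place a complete binary tree over each of them.
The name of a leaf is its entry.
The name of an inner node is looked up in a dictionary shared by all trees, where the key consists of the node's height and the names of its two children.
A key that has not occurred before receives a new name.
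By induction, two nodes of the same height have the same name exactly if the subvectors below them agree.
With a balanced binary search tree as the dictionary, the initial names are computed in $\Oh(n^2 \log n)$ time, and a change of one entry takes $\Oh(\log^2 n)$ time.

In each of the at most $n+1$ iterations we sort the names of the roots that belong to present rows and columns.
In $\Oh(n\log n)$ time, this either yields $r$ and $c$ with $U(r) = V(c)$ or shows that there are none.
By Lemma~\ref{lem_bisimplicial}, we may eliminate $(r,c)$ in the first case, and the sequence is maximal in the second.
The work outside Algorithm~\ref{algo_monitor} takes $\Oh(n^2\log^2 n)$ time, so the bound follows from Theorem~\ref{thm_monitor}.
\end{proof}

\section{Extension to real matrices}
\label{sec_real}

In Section~\ref{sec_binary}, the entries had to be binary only for the bound on $\tau(b)$.
To treat arbitrary games, we need such a bound for real entries, and we have to account for the other two notions of domination.

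\paragraph{Counting witnesses.}
We apply Matou\v{s}ek's bucketing~\cite{Matousek91} to one batch of columns.

\begin{lemma}
\label{lem_real}
Let $X,Y \in \R^{n \times n}$ and $b \in [n]$.
After $\Oh(n^2\log n)$ preprocessing time, $W(S)$ can be computed in $n^{\omega+o(1)} + \Oh(nb^2)$ time for every set $S$ of at most $b$ columns.
\end{lemma}

\begin{proof}
For each column $c$, sort the $2n$ entries $X_{i,c}$ and $Y_{j,c}$ in ascending order, placing entries of $X$ before entries of $Y$ of the same value.
Then $c$ is a witness of $(i,j)$ exactly if $X_{i,c}$ comes after $Y_{j,c}$.
Let $g = \lfloor n/b \rfloor$.
Since $g \geq n/(2b)$, we can cut the sorted list into $g$ consecutive buckets of at most $4b$ entries.

Given $S$, define binary matrices $F$ and $G$ with rows indexed by $[n]$ and columns indexed by $S \times [g]$.
Let $F_{i,(c,p)} = 1$ if $X_{i,c}$ lies in bucket $p$ of column $c$, and let $G_{j,(c,p)} = 1$ if $Y_{j,c}$ lies in a bucket before $p$.
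The entry $(i,j)$ of $FG^{\intercal}$ counts the witnesses $c \in S$ for which $X_{i,c}$ and $Y_{j,c}$ lie in different buckets.
Because of $|S|\,g \leq n$, this product takes $n^{\omega+o(1)}$ time.
We add the remaining witnesses by comparing each of the at most $nb$ entries $X_{i,c}$ with $c \in S$ to the entries of $Y$ in its bucket, which takes $\Oh(nb^2)$ time.
\end{proof}

\paragraph{Strict domination.}
Let $X_{i,c}$ be the number of entries in column $c$ of $A$ that are smaller than $A_{i,c}$, and let $Y_{i,c} = X_{i,c} - 1$.
These matrices are obtained by sorting.
Now $c$ is a witness of $(i,j)$ exactly if $A_{i,c} \geq A_{j,c}$.
Hence, the pair has no live witness exactly if $j$ strictly dominates $i$.
We treat $B^{\intercal}$ in the same way and start the two copies in Algorithm~\ref{algo_reduce} with these matrices.
The correctness argument of Theorem~\ref{thm_binary} needs no change.

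\paragraph{Weak domination.}
For the original choice of $X$ and $Y$, $f$ weakly dominates $e$ exactly if $(e,f)$ has been reported and $(f,e)$ has not.
We record all reports in a table as they occur and add the second condition to the test in line~\ref{line_test}.
A pair that fails this condition consists of two rows or columns with equal payoffs in the current matrices.
They stay equal after further deletions, so neither can ever weakly dominate the other.
Discarding the pair therefore does not affect maximality.

\begin{theorem}
\label{thm_real}
For real matrices $A$ and $B$, Problem~\ref{prob_main} can be solved in $n^{(3+\omega)/2+o(1)}$ time.
The same holds if only weakly dominated, or only strictly dominated, rows and columns may be deleted.
\end{theorem}

\begin{proof}
We use Algorithm~\ref{algo_reduce}, adapted as above if necessary.
Its correctness was shown without assumptions on the entries.
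By Theorem~\ref{thm_monitor} and Lemma~\ref{lem_real}, its running time is $(n^{1+\omega}/b + n^2b) \cdot n^{o(1)}$.
The choice $b = \lceil n^{(\omega-1)/2} \rceil$ gives the claimed bound.
\end{proof}

For weak domination, the resulting game can depend on the order of the deletions.
The algorithm returns one maximal sequence and does not optimize over the possible outcomes.

\section{Conclusion}

Iterated elimination of dominated strategies, the recognition of cop-win graphs and the recognition of perfect elimination bipartite graphs all admit deterministic algorithms with exponent below $3$.
Linear fingerprints let us process deletions in batches although they are discovered one at a time, and load balancing keeps the number of fingerprint queries nearly quadratic.

The improvement is asymptotic, and we have not implemented the algorithms.
They depend on fast matrix multiplication, and the search trees occupy $\Oh(\frac{n^3}{b}\log^2 n)$ words of memory.
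We also do not claim that the exponents are optimal.
Both dense bounds become $n^{2.5+o(1)}$ if $\omega = 2$, and it remains open whether the binary case of Problem~\ref{prob_main} can be solved in $n^{\omega+o(1)}$ time.

\end{document}
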